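# Formal and Analytic Deformations of Banach Differential Graded Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimensions of $H^0,H^1,H^2$ for which formal solutions of deformation problems in Banach differential graded Lie algebras with closed coboundaries can always be replaced by analytic ones. No Hodge decomposition is assumed. Finiteness of $H^1$ alone makes formally equivalent deformations analytically equivalent. Finiteness of $H^2$ alone gives analytic approximations of a one-parameter formal deformation after a ramified change of parameter. Ramification can be necessary even when $\dim H^2=1$.

## 0. Introduction

**0.1.** Nijenhuis and Richardson [NR] carried Kuranishi's construction of a complete family over to finite dimensional differential graded Lie algebras (DGLAs). Goldman and Millson [GM2] defined the Kuranishi space for normed algebras with finite dimensional $H^0,H^1$ and a continuous Hodge decomposition. In finite dimensions, formal solutions are approximated by analytic ones by Artin's theorem [A]. Wavrik [W] strengthened that theorem and applied it to complex structures.

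Braverman [B] studied the *elliptic* algebras, those algebras of [GM2] in which elements of degree zero exponentiate norm-continuously. He proved that their formal deformations have analytic approximations, and that formally *similar* analytic deformations are similar. Similarity only allows gauge parameters from a fixed complement of $H^0$. The corresponding question for the full gauge group is not settled there.

**0.2.** Less is known without these hypotheses. Rigidity theorems that need no complemented subspaces are due to Johnson [J], Raeburn and Taylor [RT], and An and Neeb [AN]; they assume that cohomology vanishes. Stiefenhofer [S] approximates arcs in Banach spaces, assuming closed complements and a surjectivity condition along the arc. Rond [Ro] showed that Artin's theorem fails for a linear equation with values in an infinite dimensional Banach algebra.

In this paper we find exactly which finiteness conditions are needed, and we remove the Hodge decomposition.

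**0.3.** A *Banach DGLA* is a DGLA $L=\bigoplus_{i\ge0}L^i$ of complex Banach spaces with continuous differential and brackets. Write $Z^i,B^i,H^i$ for its cocycles, coboundaries and cohomology, and $h^i=\dim H^i\in\{0,1,\dots,\infty\}$. For $y\in L^1$ and $a\in L^0$ put
$$\Phi(y)=dy+\tfrac12[y,y],\qquad \rho(a)y=\exp(\operatorname{ad}a)\,y-\frac{\exp(\operatorname{ad}a)-1}{\operatorname{ad}a}\,da .$$

Let $t=(t_1,\dots,t_r)$, with $r$ arbitrary, and let $\mathfrak m$ be the maximal ideal of $\mathbb C[[t]]$. A *formal deformation* is a series $m\in\mathfrak mL^1[[t]]$ with $\Phi(m)=0$. It is *analytic* if it converges. Deformations $m,m'$ are *formally equivalent* if $m'=\rho(a)m$ for some $a\in\mathfrak mL^0[[t]]$, and *analytically equivalent* if $a$ can be taken convergent. They are *equivalent to every order* if the equation $m'=\rho(a)m$ can be solved modulo each power of $\mathfrak m$.

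We consider three properties of $L$.

- **(E)** Formally equivalent analytic deformations are analytically equivalent.
- **(A)** For every $n$, each formal deformation is congruent modulo $\mathfrak m^n$ to an analytic one.
- **(R)** For each one-parameter formal deformation $m(t)$ there is $k\ge1$ such that, for every $n$, the series $m(s^k)$ is congruent modulo $s^n$ to an analytic deformation.

**0.4.** The first result treats the full gauge group. It also bounds the loss of order by a constant.

**Theorem 1.** *Suppose that $h^1<\infty$, or that $h^0<\infty$ and $B^1$ is closed. Then (E) holds. More precisely, each analytic deformation $m$ has an integer $e\ge0$ with the following property. Let $m'$ be an analytic deformation equivalent to $m$ to every order, let $n>e$, and let $a\in\mathfrak mL^0[[t]]$ satisfy $\rho(a)m\equiv m'\bmod\mathfrak m^{n+e}$. Then $\rho(\tilde a)m=m'$ for a convergent $\tilde a\equiv a\bmod\mathfrak m^n$.*

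This covers every elliptic algebra (Remark 3.3). The next result gives Kuranishi's theorem and the approximation theorem with no splitting and no condition on $H^0$.

**Theorem 2.** *Suppose that $h^1<\infty$ and $B^2$ is closed.*

1. *There are an analytic germ $\mathcal K\subset(H^1,0)$ and a holomorphic germ $y:(H^1,0)\to(L^1,0)$ with $\mathcal K=\{\Phi(y)=0\}$ such that every sufficiently small solution of $\Phi=0$ equals $\rho(a)y(\xi)$ for some $a\in L^0$, $\xi\in\mathcal K$. Every analytic deformation equals $\rho(a(t))y(\xi(t))$ with $a,\xi$ convergent and vanishing at $0$.*
2. *Property (A) holds. Moreover, for all $r,n$ there is $N$ such that every $m\in\mathfrak mL^1[[t]]$ with $\Phi(m)\equiv0\bmod\mathfrak m^N$ is congruent modulo $\mathfrak m^n$ to an analytic deformation.*

**0.5.** When $h^1=\infty$ there is no finite dimensional Kuranishi space, but the following remains true.

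**Theorem 3.** *If $h^2<\infty$, then (R) holds. If $h^2=0$, then (A) holds.*

The conditions on dimensions in these theorems are optimal.

**Theorem 4.** *Fix $h^0,h^1,h^2$, and consider all Banach DGLAs with these dimensions and with $B^1,B^2$ closed.*

1. *They all satisfy (E) if and only if $h^0<\infty$ or $h^1<\infty$.*
2. *They all satisfy (A) if and only if $h^1<\infty$ or $h^2=0$.*
3. *They all satisfy (R) if and only if $h^1<\infty$ or $h^2<\infty$.*

*In the remaining cases there are counterexamples consisting of separable Hilbert spaces. The closedness assumptions cannot be omitted from Theorems 1 and 2.*

The counterexample with $h^2=1$ shows that Artin's theorem fails for a *single scalar* holomorphic equation with unknown in a Hilbert space.

**0.6.** Our convergence proofs adapt Grauert's method [G] of division with estimates and stabilization of initial ideals. Lemma 2.4 is in the spirit of Tougeron's implicit function theorem [T]. Section 6 is motivated by the description of finitely defined Banach analytic sets as branched coverings [Ra].

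## 1. Banach Differential Graded Lie Algebras

This section fixes notation and collects the standard facts that we use.

**1.1.** If $h^i<\infty$, then $B^i$ is closed, since it is the range of a bounded operator and has finite codimension in $Z^i$. If $B^i$ is closed, the open mapping theorem gives each $b\in B^i$ a preimage under $d$ of norm at most $C|b|$. We never need this preimage to depend linearly on $b$.

Put $d_y=d+\operatorname{ad}y$ and $\varphi(x)=(\exp x-1)/x$. Let $a*b$ be the Campbell–Hausdorff series, which converges for small $a,b\in L^0$. We have (cf. [GM1])
$$\rho(a)y=y-\varphi(\operatorname{ad}a)\,d_ya,\qquad \rho(a)\rho(b)=\rho(a*b),\tag{1.1}$$
$$d_{\rho(a)y}=\exp(\operatorname{ad}a)\,d_y\exp(-\operatorname{ad}a),\qquad \Phi(\rho(a)y)=\exp(\operatorname{ad}a)\,\Phi(y),\tag{1.2}$$
$$d_y^2=\operatorname{ad}\Phi(y),\qquad d_y\Phi(y)=0.\tag{1.3}$$

**1.2.** Let $V$ be a vector space and $v\in V[[t]]$. The *initial form* $\operatorname{in}v$ is the lowest nonzero homogeneous part of $v$, and $\operatorname{ord}v$ is its degree. We set $\operatorname{in}0=0$ and $\operatorname{ord}0=\infty$. The initial forms of a submodule $M\subset V[[t]]$ are the homogeneous elements of a graded $\mathbb C[t]$-module $\operatorname{gr}M\subset V[t]$. Elements of an ideal $J$ whose initial forms generate $\operatorname{gr}J$ also generate $J$. For a Banach space $V$, we write $V\{t\}$ for the convergent series.

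The *coefficient ideal* $\langle v\rangle\subset\mathbb C[[t]]$ is generated by the series $\lambda v$, where $\lambda$ runs over the linear functionals on $V$. We write $v\equiv0\bmod J$ if $\langle v\rangle\subset J$. Modulo $\mathfrak m^k$ a series involves only a finite dimensional subspace of $V$, and $J=\bigcap_k(J+\mathfrak m^k)$ for every ideal $J$. Consequently:

- $\langle[v,w]\rangle\subset\langle v\rangle\langle w\rangle$, and congruences pass to $\mathfrak m$-adic limits;
- if $V$ is a Banach space, continuous functionals suffice to generate $\langle v\rangle$.

Coefficient ideals are unchanged by injective linear maps, and their formation commutes with substitution of variables.

**1.3. Theorem** ([A], [W]). *Let $g(t,x)$ be a finite system of convergent power series in $t\in\mathbb C^r$, $x\in\mathbb C^p$. For every $n$ there is $N\ge n$ such that each $x\in\mathfrak m\mathbb C[[t]]^p$ with $g(t,x)\equiv0\bmod\mathfrak m^N$ is congruent modulo $\mathfrak m^n$ to a convergent solution of $g=0$.*

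**1.4. The Hochschild algebra.** Let $\mathcal A$ be a complex Banach algebra, and let $L^i$, $i\ge0$, be the space of bounded $(i+1)$-linear maps $\mathcal A^{i+1}\to\mathcal A$. The Gerstenhaber bracket and the Hochschild differential make $L$ a Banach DGLA. Solutions of $\Phi=0$ correspond to continuous associative products on $\mathcal A$. Here $H^0$ consists of all bounded derivations and is often infinite dimensional.

Suppose that the continuous Hochschild group $H^2(\mathcal A,\mathcal A)$ is finite dimensional. By Theorem 1, holomorphic deformations of $\mathcal A$ that are equivalent to every order are holomorphically isomorphic. If also $H^3(\mathcal A,\mathcal A)$ is Hausdorff, then by Theorem 2 all nearby products occur, up to isomorphism, in one finite dimensional analytic family. When both groups vanish, the last statement is the stability theorem of [J] and [RT].

## 2. A Convergence Lemma

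In this section we prove the analytic statement on which Theorems 1–3 rest.

**2.1.** Given $\gamma\in\mathbb R_{>0}^r$ and $0<\varepsilon\le1$, put
$$\Big\|\sum v_\alpha t^\alpha\Big\|_\varepsilon=\sum|v_\alpha|\,\gamma^\alpha\varepsilon^{|\alpha|}.$$
Bounded multilinear maps keep their bounds in these norms. If $v$ converges and $\operatorname{ord}v\ge k$, then $\|v\|_\varepsilon=O(\varepsilon^k)$. Constants denoted by $C$ do not depend on $\varepsilon$.

We need the following homogeneous case of Grauert's division theorem.

**2.2. Lemma.** *Let $P\subset\mathbb C[t]^h$ be a graded submodule. There are $\gamma$, nonzero homogeneous generators $p_1,\dots,p_l$ of $P$, and linear maps $Q_j:\mathbb C[t]^h\to\mathbb C[t]$ lowering degrees by $\deg p_j$, such that the map $Rv=v-\sum(Q_jv)p_j$ vanishes on $P$ and*
$$\|Q_jv\|_\varepsilon\le C\varepsilon^{-\deg p_j}\|v\|_\varepsilon,\qquad\|Rv\|_\varepsilon\le C\|v\|_\varepsilon .$$

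*Proof.* Order the monomials $t^\alpha\mathbf e_i$ lexicographically by $(i,\alpha_1,\dots,\alpha_r)$. Take a homogeneous Gröbner basis $p_j$, with leading monomials $\mu_j$ and leading coefficients $1$. Give $t^\alpha\mathbf e_i$ the weight $\theta^i\gamma^\alpha$. For $\theta\gg\gamma_1\gg\dots\gg\gamma_r\gg1$ we have $\|p_j-\mu_j\|\le\frac12\|\mu_j\|$ in the weighted $\ell^1$ norm.

Define linear maps $q_j$ and $U$ on monomials. If $\mu$ is divisible by some $\mu_j$, choose one such $j$ and put $q_j\mu=\mu/\mu_j$ and $U\mu=\mu-(\mu/\mu_j)p_j$. All other values are zero. The $q_j$ are bounded, $U$ preserves degrees, and $\|U\|\le\frac12$.

Put $Q_j=q_j(1-U)^{-1}$. Then no monomial of $Rv$ is divisible by any $\mu_j$. If $v\in P$, then also $Rv\in P$, so $Rv=0$. The estimates hold for $\varepsilon=1$, and by homogeneity for all $\varepsilon$. $\square$

If $h=1$ and $V$ is a Banach space, the maps $Q_j,R$ extend to $V[t]=V\otimes\mathbb C[t]$, and $R$ vanishes on $V\otimes P$. The estimates persist, since they need only be checked on the elements $vt^\alpha$.

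**2.3. Definition.** Let $E,G$ be Banach spaces, $T\in\operatorname{Hom}(E,G)\{t\}$, and $\mathcal P\subset G[t]$ a graded subspace. We say that $T$ *covers $\mathcal P$ with loss $e\ge0$* if there are $\gamma,C,\varepsilon_0$ with the following property. Each homogeneous $w\in\mathcal P$ of degree $k$ admits $\eta\in E[t]$ such that
$$\operatorname{ord}\eta\ge k-e,\qquad\operatorname{ord}(T\eta-w)>k,$$
$$\|\eta\|_\varepsilon\le C\varepsilon^{-e}\|w\|_\varepsilon,\qquad\|T\eta-w\|_\varepsilon\le C\varepsilon\|w\|_\varepsilon\qquad(\varepsilon\le\varepsilon_0).$$

**2.4. Lemma.** *Let $\Psi(t,u)$ be a holomorphic germ at $0\in\mathbb C^r\times E$ with values in $G$, and write $\Psi(u)$ for the series $\Psi(t,u(t))$. Suppose that*

1. *$T=\partial_u\Psi(t,0)$ covers $\mathcal P$ with loss $e$;*
2. *$\operatorname{ord}\Psi(0)\ge N>2e$;*
3. *$\operatorname{in}\Psi(u)\in\mathcal P$ for every $u\in E[t]$ of order at least $N-e$.*

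*Then $\Psi(u)=0$ for some $u\in E\{t\}$ of order at least $N-e$.*

*Proof.* Write $\Psi(u)=\Psi(0)+Tu+\Theta(u)$. The Taylor expansion of $\Theta$ is at least quadratic in $u$. So $\|\Theta(u)\|_\varepsilon\le C\|u\|_\varepsilon^2$ when $\varepsilon$ and $\|u\|_\varepsilon$ are small.

We construct polynomials $u_k$, $k\ge N$, with $\operatorname{ord}u_k\ge N-e$ and $\operatorname{ord}\Psi(u_k)\ge k$. Start with $u_N=0$. The part $w_k$ of degree $k$ of $\Psi(u_k)$ lies in $\mathcal P$. Choose $\eta_k$ for it as in 2.3, and put $u_{k+1}=u_k-\eta_k$. Then
$$\operatorname{ord}\big(\Theta(u_{k+1})-\Theta(u_k)\big)\ge(k-e)+(N-e)>k,$$
so $\operatorname{ord}\Psi(u_{k+1})>k$.

Put $\omega_k=\sum_{j<k}\|w_j\|_\varepsilon$, so that $\|u_k\|_\varepsilon\le C\varepsilon^{-e}\omega_k$. In the identity
$$\Psi(u_k)+\sum_{j<k}w_j=\Psi(0)-\sum_{j<k}(T\eta_j-w_j)+\Theta(u_k),$$
the part of degree at most $k$ on the left is $\sum_{j\le k}w_j$. Hence, as long as $\|u_k\|_\varepsilon$ is small,
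$$\omega_{k+1}\le C\varepsilon^N+C\varepsilon\,\omega_k+C^3\varepsilon^{-2e}\omega_k^2 .$$
Fix a small $\varepsilon$ with $2C\varepsilon+4C^4\varepsilon^{N-2e}\le1$. Induction gives $\omega_k\le2C\varepsilon^N$ and $\|u_k\|_\varepsilon\le2C^2\varepsilon^{N-e}$ for all $k$. The $\mathfrak m$-adic limit $u$ of the $u_k$ therefore converges, and $\Psi(u)=0$. $\square$

## 3. Equivalence of Deformations

In this section we assume the hypotheses of Theorem 1; in both cases $B^1$ is closed. Fix an analytic deformation $m$, and put $M=d_m(L^0[[t]])$ and $\mathcal P=\operatorname{gr}M$.

**3.1. Lemma.** *The operator $d_m:L^0\to L^1$ covers $\mathcal P$ with some loss $e$.*

*Proof.* Clearly $B^1[t]\subset\mathcal P$. We first show that
$$\mathcal P=B^1[t]\oplus P,\tag{3.1}$$
where $P$ is a graded submodule of $V[t]$ for a finite dimensional $V\subset L^1$ with $V\cap B^1=0$.

Suppose that $h^1<\infty$. Since $d_m^2=0$, we have $\mathcal P\subset Z^1[t]$. Take for $V$ a complement of $B^1$ in $Z^1$, and put $P=\mathcal P\cap V[t]$.

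Suppose that $h^0<\infty$. Choose algebraic decompositions $L^0=Z^0\oplus X$ and $L^1=B^1\oplus Y$. The map $d_m$, followed by projection to $B^1$, is a bijection $X[[t]]\to B^1[[t]]$, because its constant term is bijective. Hence
$$M=d_m(X[[t]])\oplus M',\qquad M'=M\cap Y[[t]].$$
Initial forms of the first summand lie in $B^1[t]$, so (3.1) holds with $P=\operatorname{gr}M'$.

The module $M'$ is a quotient of $Z^0[[t]]$, so it has finitely many generators $v_1,\dots,v_p$. The rows $(\lambda v_1,\dots,\lambda v_p)$, for all functionals $\lambda$ on $Y$, generate a submodule of $\mathbb C[[t]]^p$. Finitely many functionals $\lambda_1,\dots,\lambda_q$ suffice to generate it. For $v\in M'$, every $\lambda v$ is then a $\mathbb C[[t]]$-linear combination of the $\lambda_iv$. Thus $(\lambda_1,\dots,\lambda_q)$ preserves orders on $M'$ and embeds $P$ in $\mathbb C[t]^q$. So $P$ is finitely generated, and the coefficients of its generators span the required $V$.

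Now apply Lemma 2.2 to $P$. Put $e=\max\deg p_j$, with $e=0$ if $P=0$. Choose $a_j\in L^0[t]$ with $\operatorname{in}(d_ma_j)=p_j$. Let $w=b+p\in\mathcal P$ be homogeneous, decomposed according to (3.1). The projections of $B^1\oplus V$ are bounded, since $B^1$ is closed and $\dim V<\infty$. By 1.1, applied to each coefficient, $b=d\eta_0$ with $\eta_0$ homogeneous of the same degree and $\|\eta_0\|_\varepsilon\le C\|w\|_\varepsilon$. For $\eta=\eta_0+\sum(Q_jp)a_j$ we get
$$d_m\eta-w=[m,\eta_0]+\sum(Q_jp)(d_ma_j-p_j).$$
Here $\operatorname{ord}m\ge1$ and $\operatorname{ord}(d_ma_j-p_j)>\deg p_j$. All the conditions of 2.3 follow. $\square$

**3.2. Proof of Theorem 1.** Take $e$ from Lemma 3.1 and put $N=n+e>2e$. After truncation modulo $\mathfrak m^N$ we may assume that $a$ is a polynomial. Then $m''=\rho(-a)m'$ is analytic and $m''\equiv m\bmod\mathfrak m^N$. Put
$$\Psi(u)=m''-\rho(u)m .$$
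By (1.1) the linear part of $\Psi$ is $d_m$. So conditions 1 and 2 of Lemma 2.4 hold.

To check condition 3, let $u\in L^0[t]$ vanish at $0$, and suppose that $k=\operatorname{ord}\Psi(u)$ is finite. The deformations $\rho(u)m$ and $m''$ are equivalent to every order. Hence $m''\equiv\rho(b)\rho(u)m\bmod\mathfrak m^{k+1}$ for some $b\in\mathfrak mL^0[[t]]$. By (1.1) and (1.2),
$$\Psi(u)\equiv-\varphi(\operatorname{ad}b)\exp(\operatorname{ad}u)\,d_m\big(\exp(-\operatorname{ad}u)\,b\big)\mod\mathfrak m^{k+1}.$$
The operator $\varphi(\operatorname{ad}b)\exp(\operatorname{ad}u)$ is the identity modulo $\mathfrak m$, so it preserves initial forms. Thus $\operatorname{in}\Psi(u)\in\mathcal P$.

Lemma 2.4 gives a convergent $u$ of order at least $n$ with $\rho(u)m=m''$. Take $\tilde a=a*u$. $\square$

**3.3. Remark.** The definition of an elliptic algebra in [B] does not ask all brackets to be continuous, but Theorem 1 still applies. Let $\widehat L^i$ be the completions. By condition (1.5) of [B], small $a\in\widehat L^0$ satisfy $\|\exp(s\operatorname{ad}a)-1\|\le\frac12$ on $\widehat L^1$ for $0\le s\le1$. So $S=\int_0^1\exp(s\operatorname{ad}a)\,ds$ is invertible, and the identity $(\operatorname{ad}a)S=\exp(\operatorname{ad}a)-1$ gives $\|\operatorname{ad}a\|\le1$.

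Thus $a\mapsto(\operatorname{ad}a,-da)$ is a bounded map from $\widehat L^0$ to the Banach Lie algebra of the affine group of $\widehat L^1$. Its image is a closed subalgebra, because $d$ has closed range and finite dimensional kernel. This image in degree $0$ and $\widehat L^1$ in degree $1$ form a Banach DGLA with $h^0<\infty$, with $B^1$ closed, and with the same transformations $\rho(a)$.

## 4. Reduced Series

Without a continuous splitting, Kuranishi's formal construction may diverge. In this section we show that its result can be approximated by convergent series which serve the same purpose.

**4.1.** Choose *algebraic* decompositions $L^1=Z^1\oplus A^1$ and $L^2=B^2\oplus W$. Let $\pi:L^1\to Z^1$ be the projection. Let $\delta:L^2\to A^1$ vanish on $W$ and be inverse to $d$ on $B^2$. These maps need not be continuous. The Kuranishi map
$$F(y)=y+\tfrac12\delta[y,y]=\pi y+\delta\Phi(y)$$
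is a bijection of $\mathfrak mL^1[[t]]$. Its inverse is computed by iteration, so it preserves congruences and commutes with substitutions. For $z\in\mathfrak mZ^1[[t]]$ put
$$\sigma(z)=F^{-1}(z),\qquad J(z)=\langle\Phi(\sigma(z))\rangle .$$
Then $\pi\sigma(z)=z$ and $\Phi(\sigma(z))\in W[[t]]$.

For $y\in\mathfrak mL^1[[t]]$ put $I(y)=\langle\Phi(y)\rangle$. Let $I_0(y)\subset I(y)$ be the coefficient ideal of the image of $\Phi(y)$ in $(L^2/B^2)[[t]]$. We call $y$ *reduced* if $I_0(y)=I(y)$. This property is preserved by substitutions. Every $\sigma(z)$ is reduced, since $W$ injects into $L^2/B^2$.

**4.2. Lemma.** *For every $y\in\mathfrak mL^1[[t]]$ we have $y\equiv\sigma(\pi y)\bmod I(y)$ and $J(\pi y)\subset I(y)$. If $y$ is reduced, then $J(\pi y)=I(y)$.*

*Proof.* Put $y'=\sigma(\pi y)$. Since $F(y)\equiv\pi y\bmod I(y)$, we have $y\equiv y'\bmod I(y)$. The identity
$$\Phi(y)-\Phi(y')=d(y-y')+\tfrac12[y+y',y-y']\tag{4.1}$$
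gives $J(\pi y)\subset I(y)$. Read in $L^2/B^2$, it gives $I_0(y)\subset J(\pi y)+\mathfrak mI(y)$. Nakayama's lemma proves the last assertion. $\square$

**4.3. Proposition.** *Suppose that $B^2$ is closed. For every $z\in\mathfrak mZ^1[[t]]$ and $n\ge1$ there is a convergent $y\equiv\sigma(z)\bmod\mathfrak m^n$ such that*
$$\Phi(y)=\sum_ig_i\,v_i,\qquad g_i=\lambda_i\Phi(y).\tag{4.2}$$
*Here the sum is finite, $v_i\in L^2\{t\}$, and the $\lambda_i$ are continuous functionals vanishing on $B^2$. In particular $y$ is reduced, and the $g_i$ generate $I(y)$.*

*Proof.* *Step 1: making the initial ideal constant.* Since $\mathbb C[t]$ is Noetherian, the ideals $\operatorname{gr}J(z')$ with $z'\equiv z\bmod\mathfrak m^n$ have a maximal member $P$. Replacing $z$, we may assume that $P=\operatorname{gr}J(z)$. Apply Lemma 2.2 to $P$ and put $e=\max\deg p_j$, with $e=0$ if $P=0$. Increase $n$ so that $n>e$, and put $N=n+e$.

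The quotient $L^2/B^2$ is a Banach space. So $J(z)=I_0(\sigma(z))$ is generated by finitely many series $\lambda_i\Phi(\sigma(z))$, with $\lambda_i$ continuous and zero on $B^2$. Choose polynomials $c_{ji}\in\mathbb C[t]$ such that the expressions
$$\Gamma_j(y)=\sum_ic_{ji}\,\lambda_i\Phi(y)\in I_0(y)$$
satisfy $\operatorname{in}\Gamma_j(\sigma(z))=p_j$. Since $n>e$, we have $\operatorname{in}\Gamma_j(y)=p_j$ for all $y\equiv\sigma(z)\bmod\mathfrak m^n$. The maximality of $P$ now gives
$$\operatorname{gr}J(z')=P\qquad\text{whenever } z'\equiv z\bmod\mathfrak m^n.\tag{4.3}$$

*Step 2: the equation.* The $\Gamma_j(\sigma(z))$ generate $J(z)$. Hence there are polynomials $y_0\equiv\sigma(z)\bmod\mathfrak m^N$ and $q_j^0\in L^2[t]$ such that
$$\Psi(u,q)=\Phi(y_0+u)-\sum_j(q_j^0+q_j)\,\Gamma_j(y_0+u),\qquad(u,q)\in L^1\times(L^2)^l,$$
satisfies $\operatorname{ord}\Psi(0,0)\ge N$. Since $\lambda_id=0$ and $y_0(0)=0$, the linear part of $\Psi$ has the form
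$$T(u,q)=du+T_1u-\sum q_j\Gamma_j(y_0),$$
where $T_1$ is an operator-valued polynomial vanishing at $t=0$.

Put $\mathcal P=B^2[t]+L^2\otimes P$, and let $w\in\mathcal P$ be homogeneous. The map $R$ preserves $B^2[t]$ and kills $L^2\otimes P$, so $Rw\in B^2[t]$. Choose a homogeneous $u$ of the same degree with $du=Rw$ and $\|u\|_\varepsilon\le C\|w\|_\varepsilon$. Put $q_j=-Q_jw$. Then
$$T(u,q)-w=T_1u+\sum(Q_jw)\big(\Gamma_j(y_0)-p_j\big).$$
Therefore $T$ covers $\mathcal P$ with loss $e$.

*Step 3: the initial forms of $\Psi$.* Let $(u,q)$ be a polynomial of order at least $n$. Suppose that $\Psi(u,q)\ne0$, and let $w$ be its initial form, of degree $k\ge n$. For $v\in\mathfrak mA^1[[t]]$ we have
$$\Psi(u+v,q)=\Psi(u,q)+dv+\Theta(v),$$
where $\Theta(0)=0$ and $\operatorname{ord}(\Theta(v)-\Theta(v'))\ge\operatorname{ord}(v-v')+1$. By iteration, the equation $v=-\delta\big(\Psi(u,q)+\Theta(v)\big)$ has a formal solution of order at least $k$. For this $v$ put $y'=y_0+u+v$. Then
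$$\Psi':=\Psi(u+v,q)=\Phi(y')-\sum(q_j^0+q_j)\Gamma_j(y')\in W[[t]].$$

Since $W$ injects into $L^2/B^2$, it follows that $\langle\Psi'\rangle\subset I_0(y')$. The same formula then shows that $y'$ is reduced. By Lemma 4.2 and (4.3),
$$\operatorname{gr}I_0(y')=\operatorname{gr}J(\pi y')=P.$$
Now $\operatorname{ord}\Psi'\ge k$, so the part of degree $k$ of $\Psi'$ lies in $L^2\otimes P$. This part is $w+dv_k$, where $v_k$ is the part of degree $k$ of $v$. Thus $w\in\mathcal P$.

Lemma 2.4 gives a convergent zero $(u,q)$ of $\Psi$ of order at least $n$. The series $y=y_0+u$ satisfies (4.2) with $v_i=\sum_jc_{ji}(q^0_j+q_j)$. $\square$

## 5. The Kuranishi Space

In this section we prove Theorem 2. We assume that $h=h^1<\infty$ and that $B^2$ is closed.

**5.1.** Let $z_1,\dots,z_h\in Z^1$ represent a basis of $H^1$. Apply Proposition 4.3 in the variables $\xi=(\xi_1,\dots,\xi_h)$, with $z=\sum\xi_iz_i$ and $n=2$. We get a convergent series $y(\xi)=\sum\xi_iz_i+O(|\xi|^2)$ satisfying (4.2). Define the *Kuranishi space* $\mathcal K$ by the equations $g_i(\xi)=0$. By (4.2) it is the zero set of $\Phi(y)$.

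**5.2. Proof of Theorem 2, part 1.** We treat points and families together. For points, $\|\cdot\|$ is the given norm. For families, all elements are series in $t$ without constant term, and $\|\cdot\|=\|\cdot\|_\varepsilon$ with $\gamma=(1,\dots,1)$. The constants below do not depend on $\varepsilon$, and $\|m\|_\varepsilon\to0$ as $\varepsilon\to0$ for every analytic deformation $m$.

The maps $d:L^1\to B^2$ and $(a,\theta)\mapsto da+\sum\theta_iz_i\in Z^1$ are open. Working coefficient by coefficient, we can write each $u$ of degree one as
$$u=da+\sum\theta_iz_i+v,\qquad\|a\|+\|\theta\|\le C\|u\|,\quad\|v\|\le C\|du\|.\tag{5.1}$$

Let $\Phi(m)=0$ and $\|m\|,\|\xi\|\le\kappa$, with $\kappa$ small. Put $u=m-y(\xi)$. By (4.1),
$$-\Phi(y(\xi))=du+\tfrac12[m+y(\xi),u].$$
Applying $\lambda_i$ gives $\|g_i(\xi)\|\le C\kappa\|u\|$. By (4.2), a bound of the same form holds for $\Phi(y(\xi))$, and hence for $du$. With $a,\theta,v$ from (5.1), we obtain
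$$\rho(a)m-y(\xi+\theta)=v+O(\kappa\|u\|)=O(\kappa\|u\|).$$
Fix $\kappa$ so small that this has norm at most $\frac12\|u\|$.

Start with $\xi=0$ and $\|m\|\ll\kappa$, and repeat the step $(m,\xi)\mapsto(\rho(a)m,\xi+\theta)$. The $k$-th corrections $a_k,\theta_k$ are $O(2^{-k}\|m\|)$, so all iterates keep norm at most $\kappa$. Since $\|a*b-b\|\le C\|a\|$ near $0$, the products $a_k*\dots*a_0$ converge to some $b$. In the limit $\rho(b)m=y(\xi)$. Thus $m=\rho(-b)y(\xi)$, and $\Phi(y(\xi))=0$ by (1.2). $\square$

**5.3. Proof of Theorem 2, part 2.** Take $N$ from Theorem 1.3 for the system $g=0$. Let $m\in\mathfrak mL^1[[t]]$ satisfy $I(m)\subset\mathfrak m^N$. The linear part of the map $(a,\xi)\mapsto\pi\rho(a)y(\xi)$ is $-da+\sum\xi_iz_i$, which is onto $Z^1$. Solving degree by degree, we find formal series $a(t),\xi(t)$ without constant terms such that $y'=\rho(a)y(\xi)$ satisfies $\pi y'=\pi m$.

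By (1.2) and (4.2), the $g_i(\xi)$ generate $I(y')$, and $\lambda_i\Phi(y')\equiv g_i(\xi)\bmod\mathfrak mI(y')$. So $y'$ is reduced, by Nakayama's lemma. Lemma 4.2 gives
$$I(y')=J(\pi m)\subset I(m)\subset\mathfrak m^N,\qquad y'\equiv\sigma(\pi m)\equiv m\mod\mathfrak m^N .$$
By Theorem 1.3 there is a convergent $\tilde\xi\equiv\xi\bmod\mathfrak m^n$ with $g(\tilde\xi)=0$. Let $\tilde a$ be a polynomial congruent to $a$ modulo $\mathfrak m^n$. Then $\rho(\tilde a)y(\tilde\xi)$ is the required analytic deformation. $\square$

## 6. Ramified Approximation

In this section we prove Theorem 3. We assume only that $h^2<\infty$; then $B^2$ is closed by 1.1.

**6.1. Lemma.** *Every ideal $J(z)$ is generated by $h^2$ elements.*

*Proof.* Write $W=(W\cap Z^2)\oplus W'$, and decompose $\Phi(\sigma(z))=\chi+\chi'$ accordingly. The first summand has dimension $h^2$, and $d$ is injective on $W'$. By (1.3), $d\chi'=-[\sigma(z),\Phi(\sigma(z))]$. So $\langle\chi'\rangle\subset\mathfrak mJ(z)$, and Nakayama's lemma gives $J(z)=\langle\chi\rangle$. $\square$

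**6.2. Proof of Theorem 3.** Let $m$ be a formal deformation and $z_0=\pi m$. By Lemma 4.2, $m=\sigma(z_0)$ and $J(z_0)=0$. If $h^2=0$, Lemmas 4.2 and 6.1 show that every reduced series is a deformation. Property (A) then follows from Proposition 4.3.

To prove (R), let $t$ be a single variable.

*Step 1: a maximal transversal.* An *extension* of $z_0$ is a series $z\in Z^1[[t,x_1,\dots,x_p]]$ with $z(t,0)=z_0(t)$. For any extension, $J(z)\subset(x)$. Call $z$ *isolated* if the prime ideal $(x)$ is minimal over $J(z)$. In that case $p\le h^2$, by Lemma 6.1 and Krull's height theorem. The series $z_0$ itself is isolated, with $p=0$. Fix an isolated extension $z$ with $p$ as large as possible.

Since $(x)$ is minimal over $J(z)$, there are $b\ge1$ and $f\notin(x)$ with $fx_i^b\in J(z)$ for all $i$. Put $j=\operatorname{ord}f(t,0)$. We prove (R) with $k=(b^p)!$.

*Step 2: a convergent transversal.* Given $n$, choose $c\ge\max(n,j+1)$ and put $N=j+bc$. Let $v^\flat$ denote the result of substituting $t^cx$ for $x$ in a series $v$. Then $f^\flat$ is $t^j$ times a unit, so
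$$t^Nx_i^b\in J(z^\flat).\tag{6.1}$$
Proposition 4.3 gives a convergent reduced $y\equiv\sigma(z)\bmod(t,x)^{N+1}$. The series $y^\flat$ is also convergent and reduced. Moreover $y^\flat\equiv\sigma(z^\flat)\bmod t^{N+1}$ and $z^\flat\equiv z_0\bmod t^c$. Hence
$$y^\flat\equiv m\bmod t^n,\qquad\pi y^\flat=z^\flat+t^{N+1}\zeta\quad\text{for some }\zeta\in Z^1[[t,x]].\tag{6.2}$$

*Step 3: finding an arc.* Introduce one more variable $\tau$, and put $\hat z=z^\flat+\tau t^N\zeta$. This extension of $z_0$ has $p+1$ additional variables, so it is not isolated. Thus there is a prime $\mathfrak q$ with
$$J(\hat z)\subset\mathfrak q\subsetneq(x,\tau).$$
Since $\hat z\equiv z^\flat\bmod\tau t^N$, (6.1) shows that $J(\hat z)$ contains elements $t^N(x_i^b-\tau f_i)$ with $f_i\in\mathbb C[[t,x,\tau]]$. As $t\notin\mathfrak q$, we get $x_i^b-\tau f_i\in\mathfrak q$.

Put $\mathcal S=\mathbb C[[t,x,\tau]]/\mathfrak q$. Then $\dim_{\mathbb C}\mathcal S/(t,\tau)\le b^p$. By completeness, $\mathcal S$ is generated by at most $b^p$ elements as a $\mathbb C[[t,\tau]]$-module. Its Krull dimension is at least $2$, because $\mathfrak q\subsetneq(x,\tau)\subsetneq(t,x,\tau)$. So the finite map $\mathbb C[[t,\tau]]\to\mathcal S$ is injective.

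Choose a prime of $\mathcal S$ lying over $(\tau-t)$. The quotient by it is a domain, finite of degree at most $b^p$ over $\mathbb C[[t]]$. By Puiseux's theorem it embeds in $\mathbb C[[s]]$ with $t=s^k$. The images $x_i(s)$ vanish at $0$, since $x_i^b=\tau f_i$ in $\mathcal S$.

For $\tau=t$ we have $\hat z=\pi y^\flat$. Hence the ideal $I(y^\flat)=J(\pi y^\flat)$ vanishes on the formal arc $(s^k,x(s))$. By (4.2) this ideal has finitely many convergent generators. Theorem 1.3 therefore gives a convergent $\tilde x(s)$, with $\tilde x(0)=0$, such that the ideal vanishes on $(s^k,\tilde x(s))$. Then $y^\flat(s^k,\tilde x(s))$ is an analytic deformation. By (6.2) it is congruent to $m(s^k)$ modulo $s^{kn}$. $\square$

## 7. Counterexamples

In this section we prove Theorem 4. All deformations have one parameter.

**7.1.** Give $\ell^2$ the termwise product. Let $D=\operatorname{diag}(1/j)_{j\ge1}$ and $f=(2^{-j})_{j\ge1}$. The equation
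$$(D-t)u=tf\tag{7.1}$$
has the formal solution $\hat u=\sum_{k\ge1}t^kD^{-k}f\in\ell^2[[t]]$. It has no solution at $t=1/j$, as its $j$-th coordinate shows. A nonzero holomorphic germ $\tau(t)$ with $\tau(0)=0$ takes the value $1/j$ for all large $j$. So for such a germ there is no convergent $u$ with
$$(D-\tau(t))\,u(t)=\tau(t)f.\tag{7.2}$$

Every continuous polynomial map $\Phi:E\to G$ of degree at most two with $\Phi(0)=0$ comes from a Banach DGLA with $L^1=E$, $L^2=G$ and all other terms zero. We specify the next three algebras in this way.

**7.2. Failure of (A) with $h^2=1$.** The idea is classical: the equation $tx^2+y^2=0$ in power series forces $x=y=0$. We nest it infinitely many times.

Let $L^1=\mathbb C\oplus(\ell^2)^4$ and $L^2=(\ell^2)^3\oplus\mathbb C$. With $(Sw)_j=w_{j+1}$, put
$$\Phi(\tau,u,g,p,w)=\big(g-(D-\tau)u+\tau f,\ \ p-\tau g,\ \ w-gp-(Sw)^2,\ \ w_1\big).$$
The linear part is $(g-Du+\tau f,\,p,\,w,\,w_1)$. Its range is closed of codimension one, and $(h^0,h^1,h^2)=(0,\infty,1)$. The series $m=(t,\hat u,0,0,0)$ is a formal deformation.

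Suppose that an analytic deformation is congruent to $m$ modulo $t^2$. Then $\operatorname{ord}\tau=1$, and
$$w_1=0,\qquad w_j=\tau g_j^2+w_{j+1}^2\quad(j\ge1).$$
If $w_j=0$, then $\tau g_j^2=-w_{j+1}^2$. Unless both sides vanish, the left side has odd order and the right side has even order. So $g_j=w_{j+1}=0$. By induction $g=0$, which gives (7.2), a contradiction. Thus no analytic deformation is even tangent to $m$.

By the implicit function theorem, the first three equations determine $g,p,w$ as holomorphic functions of $(\tau,u)$. Hence the scalar equation $w_1(t,u)=0$, with $u\in\ell^2$, has a formal solution vanishing at $0$ but no convergent one.

**7.3. Failure of (R).** Put
$$\Phi(\tau,u,g)=\big(g-(D-\tau)u+\tau f,\ \tau g\big)\in(\ell^2)^2.$$
Here $B^2=\ell^2\oplus0$ is closed, and $(h^0,h^1,h^2)=(0,\infty,\infty)$. An analytic deformation with $\tau\ne0$ would have $g=0$, which is impossible by 7.1. So (R) fails for the formal deformation $(t,\hat u,0)$.

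Next put $\Phi(\tau,u)=(D-\tau)u-\tau f$. Now $h^1=1$ and $B^2$ is not closed. By 7.1, both (A) and (R) fail for $(t,\hat u)$.

**7.4. Failure of (E).** Let $L^0=\ell^2$ be abelian, let $L^1=\mathbb C^2\oplus\ell^2$, and let the other terms and $d$ be zero. Put
$$[a,(\alpha,\beta,v)]=(0,0,(\alpha D-\beta)a).$$
Any product of two operators $\operatorname{ad}a$ vanishes, so this is a DGLA. It has $(h^0,h^1,h^2)=(\infty,\infty,0)$. For $m=(t,t^2,0)$ and $m'=(t,t^2,t^2f)$, the equation $\rho(a)m=m'$ is (7.1) multiplied by $t$. So $m$ and $m'$ are formally equivalent, while $m(1/j)$ and $m'(1/j)$ are inequivalent for every $j$.

Finally, keep $L^0$ and take $L^1=\mathbb C\oplus\ell^2$, with $da=(0,-Da)$ and $[a,(\beta,v)]=(0,-\beta a)$. Then $h^0=0$ and $B^1$ is not closed. The equation $\rho(a)(t,0)=(t,tf)$ is (7.1), so (E) fails again.

**7.5. Proof of Theorem 4.** Sufficiency follows from Theorems 1–3, since (A) implies (R). For necessity, take 7.2 and the first examples of 7.3 and 7.4. Adding an abelian direct summand of Hilbert spaces with zero differential raises the $h^i$ by any prescribed amounts. The failure persists, as one sees by projecting to the original algebra. This covers all the remaining triples. The second examples of 7.3 and 7.4 prove the last assertion. $\square$
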